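\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\lcm}{lcm}

\title[Counting rational points by finite differences]{Counting rational points on Hensel minimal curves by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vermeulen's theorem that a transcendental curve definable in a $1$-h-minimal field of mixed characteristic has $O_\varepsilon(H^\varepsilon)$ rational points of height at most $H$.
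We apply the defining axiom of $1$-h-minimality to finite differences along arithmetic progressions, and pass to the determinant method through Newton's formula.
The argument needs no derivatives, Jacobian property, Taylor approximation or smooth parametrizations.
\end{abstract}

\maketitle

\section{Introduction}

The model for the result in this note is the following counting theorem, which grew out of work of Bombieri--Pila~\cite{BP} on curves.

\begin{theorem}[{Pila--Wilkie~\cite{PW}}]
If $X\subset \RR^n$ is definable in an o-minimal expansion of the real field and $\varepsilon>0$, then $\#X^{\mathrm{tr}}(\QQ,H)=O_{X,\varepsilon}(H^\varepsilon)$.
\end{theorem}

The set $X^{\mathrm{tr}}$ consists of the points of $X$ lying on no connected semi-algebraic curve in $X$.
We write $\QQ(H)$ for the set of fractions whose numerator and denominator lie in $[-H,H]$, and $Y(\QQ,H)$ for $Y\cap\QQ(H)^n$.

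Analogues for $p$-adic fields with analytic structure are due to Cluckers--Comte--Loeser~\cite{CCL} and Cluckers--Forey--Loeser~\cite{CFL}.
The axiomatic counterpart of o-minimality for valued fields is $1$-h-minimality~\cite{CHR,CHRV}.
Points on curves were counted in this framework in~\cite{CHRV} and, with a different notion of counting in equicharacteristic zero, in~\cite{CNSV}.
Vermeulen~\cite{V} then proved the Pila--Wilkie bound for curves over every $1$-h-minimal field of mixed characteristic, including fields such as $\CC_p$.

All of these proofs approximate definable functions by Taylor polynomials of high order.
Under $1$-h-minimality, the existence of such approximations is one of the deepest results of~\cite{CHR,CHRV}.
Our purpose is to show that Vermeulen's theorem does not need it: the estimate required for the determinant method comes directly from the axiom.

\subsection*{Main result}
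We use the terminology of~\cite{V}.
Definable sets may involve parameters, and a \emph{curve} is a definable set of dimension one.
It is \emph{transcendental} if it meets each algebraic curve in finitely many points.

\begin{theorem}[{Vermeulen~\cite[Thm.\,1.2]{V}}]\label{thm:main}
Suppose that $K$ is a $1$-h-minimal valued field of mixed characteristic $(0,p)$, that $C\subset K^n$ is a transcendental definable curve, and that $\varepsilon>0$.
Then there is a $c>0$ such that
\[
\#C(\QQ,H)\leq cH^\varepsilon\qquad\text{for all } H\geq 1.
\]
\end{theorem}

The proof in~\cite{V} reduces to plane curves by a projection lemma from~\cite{CNSV}, bounds higher derivatives by the Jacobian property, and combines Taylor approximation with rescaling to produce $T_r$ maps.
None of these steps occurs below.
Besides the axiom, we use only three basic facts which are also used in~\cite{V}: uniform finiteness, dimension theory and algebraic Skolem functions.

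\subsection*{Proof strategy}
Write $\Delta_hf(x)=f(x+h)-f(x)$.
We split $C$ into graphs, let $f$ run over finitely many monomials in the coordinates, and let $q$ be a power of $p$ whose size is a small power of $H$.
\begin{enumerate}
\item For fixed $k$, the differences $\Delta_h^kf$ form a definable family with parameter $h$.
By the axiom, each of them is constant up to relative error $|q|$ on all but $O(q)$ of the relevant arithmetic progressions of step $h$.
On the good progressions, every difference therefore gains a factor $|q|$.
\item We split each bad progression into $p$ progressions of step $ph$ and try again.
After $O(\log H)$ rounds the remaining points of $\QQ(H)$ are separated, so there are only $O(q\log H)$ pieces.
\item On a good progression, Newton's formula expresses the values of $f$ as integer combinations of its differences.
The usual determinant is then divisible by a high power of $q$, so it vanishes, and the rational points lie on one algebraic curve.
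\end{enumerate}

The determinant method is due to Bombieri--Pila~\cite{BP}, and its $p$-adic form to Heath-Brown~\cite{HB}.
Step (2) is a version of Vermeulen's key observation~\cite[Lem.\,4.2]{V} that rational numbers occupy few balls, however large the residue field is.
He credits~\cite{BNZ} with inspiring the idea of covering only the rational points.
The use of Newton's formula in $p$-adic analysis is classical~\cite{Mahler}, and Poonen~\cite{Poonen} likewise gains a fixed factor from each difference in order to interpolate iterates.
What appears to be new is step (1), and its use in place of Taylor approximation.

\section{Preliminaries}

Fix $K$ as in Theorem~\ref{thm:main}.
Its valuation $|\cdot|$ is written multiplicatively and may have any rank.
On $\QQ$ it is equivalent to the $p$-adic valuation.
For $\lambda\leq 1$ in the value group, let $\rv_\lambda$ be the natural map from $K$ to $\RV_\lambda=K^\times/\{1+z : |z|<\lambda\}\cup\{0\}$.
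Thus $\rv_\lambda(a)=\rv_\lambda(b)$ means that $a=b=0$ or $|a-b|<\lambda|a|$.
In particular
\begin{equation}\label{eq:rv}
\rv_\lambda(a)=\rv_\lambda(b)\quad\Longrightarrow\quad |a|=|b|\ \text{ and }\ |a-b|\leq\lambda|a|.
\end{equation}

The definition of $1$-h-minimality~\cite[Def.\,2.2.1]{CHRV} includes the following axiom.
\begin{quote}
Let $K'\equiv K$, let $A\subset K'$, and let $\xi\in\RV_\lambda$ for some $\lambda\leq1$ in the value group of $K'$.
For each $(A\cup\{\xi\})$-definable $X\subset K'$ there are a finite $A$-definable set $\Sigma\subset K'$ and an integer $m\geq1$ such that membership of $x$ in $X$ depends only on $(\rv_{|m|\lambda}(x-\sigma))_{\sigma\in\Sigma}$.
\end{quote}
Compactness makes this uniform in families, as in~\cite[Prop.\,2.3.2]{CHRV}.

\begin{lemma}[Preparation]\label{lem:prep}
Let $g_1,\dots,g_s:K^2\to K$ be definable.
There are an integer $M\geq1$ and, for each $t\in K$, a set $\Sigma_t\subset K$ of at most $M$ points with the following property.
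If $\lambda\leq 1$ and $x,y\in K$ satisfy $|x-y|<\lambda|M||x-\sigma|$ for all $\sigma\in\Sigma_t$, then
\[
\rv_\lambda(g_i(x,t))=\rv_\lambda(g_i(y,t))\qquad\text{for } i=1,\dots,s.
\]
\end{lemma}

\begin{proof}
Let the $g_i$ be defined over $A$.
For $t,\lambda,\xi$ in any elementary extension, apply the axiom over $A\cup\{t\}$ to $\{x:\rv_\lambda(g_i(x,t))=\xi\}$.
This gives an integer $m$ and a formula $\varphi(\sigma,t)$ over $A$ with a finite number $\ell$ of solutions.
That a given triple $(\varphi,m,\ell)$ works is a first-order condition on $(t,\lambda,\xi)$, so by compactness finitely many triples cover all cases.
Let $\Sigma_t$ be the union, over these triples, of those sets $\varphi(K,t)$ which have $\ell$ elements.
Let $M$ be a common multiple of the $m$ which exceeds the sum of the $\ell$.
The hypothesis on $x,y$ gives $\rv_{|m|\lambda}(x-\sigma)=\rv_{|m|\lambda}(y-\sigma)$ for each such $m$ and each $\sigma\in\Sigma_t$.
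Now take $\xi=\rv_\lambda(g_i(x,t))$.
\end{proof}

\begin{lemma}[Uniform finiteness]\label{lem:finite}
In a definable family of finite subsets of $K^n$, the cardinalities are bounded.
\end{lemma}

\begin{proof}
This is elimination of $\exists^\infty$, see~\cite[Lem.\,2.3.1(3)]{CHRV}.
\end{proof}

By~\cite[Prop.\,3.2.3]{CHRV}, the structure on $K$ has a $1$-h-minimal expansion with algebraic Skolem functions, meaning that $\acl=\dcl$ in all models of its theory.
Expanding changes neither the hypotheses nor the conclusion of Theorem~\ref{thm:main}, so we assume this from now on.

\begin{lemma}\label{lem:graphs}
A curve $C\subset K^n$ is a finite union of definable sets, on each of which some coordinate function is injective.
\end{lemma}

\begin{proof}
Dimension agrees with $\acl$-dimension, see~\cite[Prop.\,3.1.1]{CHRV} and~\cite[Sec.\,2]{AH}.
So each point of $C$, in any elementary extension, is algebraic over one of its coordinates and the parameters of $C$.
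It is then definable over these, and compactness finishes the proof.
\end{proof}

\section{Finite differences}

Fix an integer $r\geq1$ and a finite set $\cF$ of definable functions $K\to K$.
They will be specified in the proof of Theorem~\ref{thm:main}.
A \emph{progression of step $h$} is a set $a+h\ZZ$ with $a,h\in\QQ$ and $h>0$.

\begin{definition}
Let $q$ be a positive integer.
A progression $P$ of step $h$ is \emph{$q$-regular} if $\rv_{|q|}(\Delta_h^kf)$ is constant on $P$ for all $f\in\cF$ and $0\leq k<r$.
\end{definition}

If $P$ is $q$-regular and $f\in\cF$, then $|f|$ takes a constant value $|f|_P$ on $P$, and
\begin{equation}\label{eq:gain}
|\Delta_h^kf(x)|\leq |q|^{\min(k,r)}\,|f|_P\qquad\text{for all } x\in P,\ k\geq0.
\end{equation}
Indeed, each of the first $r$ differences gains a factor $|q|$ by~\eqref{eq:rv}, and later differences preserve the bound by the ultrametric inequality.

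\begin{lemma}[Covering]\label{lem:cover}
There is a constant $N$ such that, for all positive integers $q$ and $H$, the set $\QQ(H)$ is covered by at most $Nq\log_2(2H)$ sets, each a singleton or a $q$-regular progression.
\end{lemma}

\begin{proof}
Take $M$ and $\Sigma_t$ from Lemma~\ref{lem:prep} for the functions $(x,t)\mapsto\Delta_t^kf(x)$, where $f\in\cF$ and $0\leq k<r$.
Put $D=\lcm(1,\dots,H)$, so that $\QQ(H)\subset D^{-1}\ZZ$.
The progressions of \emph{level $j\geq0$} are the sets $D^{-1}(a+p^j\ZZ)$ with $a\in\ZZ$.
They have step $h=p^j/D$.

We claim that at most $M^2q$ progressions of level $j$ fail to be $q$-regular.
By Lemma~\ref{lem:prep} with $t=h$ and $\lambda=|q|$, such a progression contains points $x,y$ with
\[
|qM||x-\sigma|\leq|x-y|\leq|h|
\]
for some $\sigma\in\Sigma_h$.
If $x=a/D$ and $x'=a'/D$ arise in this way from the same $\sigma$, then $|qM||x-x'|\leq|h|$, that is, $p^j$ divides $qM(a-a')$.
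So each of the at most $M$ points $\sigma$ accounts for at most $\gcd(qM,p^j)\leq qM$ classes $a$ modulo $p^j$.
This proves the claim.

Let $J$ be the least integer with $p^J>2H^3$, so that $1\leq J\leq3\log_2(2H)$.
The difference of distinct $x,y\in\QQ(H)$ has numerator of size at most $2H^2$, and the largest power of $p$ dividing $D$ is at most $H$.
Hence $p^J$ does not divide $D(x-y)$, and a progression of level $J$ contains at most one point of $\QQ(H)$.

Now start from $D^{-1}\ZZ$.
Whenever a piece has level less than $J$ and is not $q$-regular, split it into $p$ progressions of the next level.
By the claim there are at most $JM^2q$ splittings.
We end with at most $pJM^2q$ pieces, each $q$-regular or of level $J$.
So $N=3pM^2$ works.
\end{proof}

\section{Determinant method}

We next show that a single algebraic curve suffices over each regular progression.
Put $e=\binom r2$.

\begin{lemma}[Determinant estimate]\label{lem:det}
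If $P$ is a $q$-regular progression, $f_1,\dots,f_r\in\cF$ and $x_1,\dots,x_r\in P$, then
\[
|\det(f_i(x_j))_{i,j}|\leq|q|^e\prod_{i=1}^r|f_i|_P.
\]
\end{lemma}

\begin{proof}
Let $h$ be the step of $P$, and write $x_j=a+n_jh$ with $a\in P$ and integers $n_j\geq0$.
Let $F$ be the column vector with entries $f_1,\dots,f_r$.
Newton's formula reads
\[
F(x_j)=(1+\Delta_h)^{n_j}F(a)=\sum_{k=0}^{n_j}\binom{n_j}{k}\Delta_h^kF(a).
\]
So our determinant is a $\ZZ$-linear combination of the determinants
\[
\det\bigl(\Delta_h^{k_1}F(a),\dots,\Delta_h^{k_r}F(a)\bigr),\qquad 0\leq k_1<\dots<k_r.
\]
Here $k_j\geq j-1$, so by~\eqref{eq:gain} the entry in position $(i,j)$ has norm at most $|q|^{j-1}|f_i|_P$.
The bound follows, since $0+1+\dots+(r-1)=e$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $d,H$ be positive integers and let $u,v:K\to K$.
Suppose that $r=(d+1)^2$ and that $\cF$ contains $u^\alpha v^\beta$ for all $0\leq\alpha,\beta\leq d$.
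Let $q>2H^{4/d}$ be a power of $p$, and let $P$ be a $q$-regular progression.
Then some non-zero $G\in\QQ[X,Y]$, of degree at most $d$ in each variable, satisfies $G(u(x),v(x))=0$ for all $x$ in
\[
S=\{x\in P: u(x),v(x)\in\QQ(H)\}.
\]
\end{lemma}

\begin{proof}
List the monomials $u^\alpha v^\beta$ as $f_1,\dots,f_r$.
We must show that the vectors $(f_i(x))_i$ with $x\in S$ do not span $\QQ^r$.
So take $x_1,\dots,x_r\in S$.
Let $w_j$ be the $d$-th power of the product of the denominators of $u(x_j)$ and $v(x_j)$.
Each $w_jf_i(x_j)$ is an integer in $[-H^{2d},H^{2d}]$.

Consider the integer $\delta=\det(w_jf_i(x_j))_{i,j}$.
Since $|f_j|_P=|f_j(x_j)|$, Lemma~\ref{lem:det} gives
\[
|\delta|\leq|q|^e\prod_{j=1}^r|w_jf_j(x_j)|\leq|q|^e,
\]
so $q^e$ divides $\delta$.
On the other hand $r!\leq2^e$ and $e\geq rd^2/2$, so the real absolute value of $\delta$ is at most
\[
r!\,H^{2dr}\leq(2H^{4/d})^e<q^e.
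\]
Hence $\delta=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $H$ to be an integer.
By Lemma~\ref{lem:graphs} we may also assume that some coordinate function is injective on $C$.
Let $\gamma=(\gamma_1,\dots,\gamma_n):K\to K^n$ be its inverse, extended by zero.
Then every point of $C(\QQ,H)$ equals $\gamma(x)$ for some $x\in\QQ(H)$.
Fix an integer $d>4/\varepsilon$ and take
\[
r=(d+1)^2,\qquad \cF=\{\gamma_i^\alpha\gamma_j^\beta : 1\leq i<j\leq n,\ 0\leq\alpha,\beta\leq d\}.
\]

Consider the algebraic sets
\begin{equation}\label{eq:Z}
Z=\{z\in K^n: G_{ij}(z_i,z_j)=0\text{ for all } i<j\},
\end{equation}
where the $G_{ij}\in K[X,Y]$ are non-zero and of degree at most $d$ in each variable.
On an irreducible component of $Z$ any two coordinates are algebraically dependent over $K$, so $\dim Z\leq1$.
As $C$ is transcendental, $C\cap Z$ is finite.
By Lemma~\ref{lem:finite} there is a $T\geq1$ with $\#(C\cap Z)\leq T$ for all choices of the $G_{ij}$.

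Let $q$ be the power of $p$ with $2H^{4/d}<q\leq2pH^{4/d}$, and cover $\QQ(H)$ as in Lemma~\ref{lem:cover}.
If $P$ is a $q$-regular progression, then Lemma~\ref{lem:curve}, applied to each pair $(\gamma_i,\gamma_j)$, places $\gamma(P)\cap C(\QQ,H)$ inside a set of the form~\eqref{eq:Z}.
Thus every member of the cover accounts for at most $T$ points, and
\[
\#C(\QQ,H)\leq TNq\log_2(2H)\leq 2pTN\,H^{4/d}\log_2(2H).
\]
Since $T$ and $N$ do not depend on $H$ and $4/d<\varepsilon$, the theorem follows.
\end{proof}

We close by explaining why Taylor approximation could be avoided.
That theorem provides one finite exceptional set which works at all scales at once.
Our exceptional set $\Sigma_h$ may move arbitrarily with the step $h$.
Only its cardinality matters, because just $O(\log H)$ steps are ever used.
For functions of several variables the exceptional sets are no longer finite, and the count in Lemma~\ref{lem:cover} does not carry over.
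So, like~\cite{V}, the argument is confined to curves; see~\cite[Sec.\,5]{Cluckers} for the higher-dimensional problem.

\end{document}
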